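\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\LL{{\mathbb L}}
\newcommand\PP{{\mathbb P}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\X{{\mathfrak X}}
\newcommand\la{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Universal eta series]
{Universal eta series and Giambelli formulas in equivariant cobordism}
\author{Claude}
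\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N15; Secondary 14M15, 55N22}

\begin{abstract}
We extend Tamvakis's theorem on double eta polynomials from equivariant
cohomology to equivariant algebraic cobordism, with integral
coefficients. We present the stable equivariant cobordism ring of even
orthogonal Grassmannians by generators and relations, and give a basis
of explicit power series which represent canonical birational models of
the Schubert varieties. We also obtain presentations and Giambelli
formulas for all partial flag varieties of types B, C, and D.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geq 1$. For $n>k$, denote by $\OG=\OG(n-k,2n)$ the
variety of isotropic subspaces of dimension $m:=n-k$ in the orthogonal
space $V=\C^{2n}$. Building on \cite{BKT1, BKT2}, Tamvakis
\cite[Thm.\ 1]{T1} identified the stable equivariant cohomology of $\OG$
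with a ring $B^{(k)}[t]$ defined by quadratic relations, and proved that
his double eta polynomials $H_\la(c\,|\,t)$ form a basis which
represents the Schubert classes. We prove these assertions in
equivariant algebraic cobordism $\Omega_T$, and hence for every formal
group law. We then do the same for every partial flag variety of type
B, C, or D.

A bar over an integer denotes its negative. Choose a basis
$e_{\ov{n}},\ldots,e_{\ov{1}},e_1,\ldots,e_n$ of $V$ with
$\langle e_i,e_j\rangle=\delta_{i,\ov{j}}$. Write $j\preceq q$ if
$j\leq q$ and $(j,q)\neq(\ov{1},1)$, and set
$F_q:=\langle e_j : j\preceq q\rangle$ and $F:=F_{\ov{1}}$. Let
$B\subset\SO(V)$ be the stabilizer of all the $F_q$, and $T$ the
diagonal torus. The Weyl group $\wt{W}_n$ consists of the signed
permutations with evenly many negative entries. The typed $k$-strict
partitions $\la$ of \cite{BKT1} correspond to the elements
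$w\in\bigcup_n\wt{W}_n$ with $|w_1|<w_2<\cdots<w_k$ and
$w_{k+1}<w_{k+2}<\cdots$. If $p_a:=w_{k+a}$, then
\begin{equation}
\label{laeq}
\la_a=\begin{cases} k-1+|p_a| & \text{if $p_a<0$},\\
\#\{i\leq k : |w_i|>p_a\} & \text{if $p_a>0$}.\end{cases}
\end{equation}
We have $w\in\wt{W}_n$ exactly when $\la$ fits in an
$(n-k)\times(n+k-1)$ rectangle. In this case, the Schubert variety
$X_\la$ is the closure of the $B$-orbit of
$\Sigma_\la:=\langle e_{p_1},\ldots,e_{p_m}\rangle$, and has codimension
$|\la|$.\footnote{For odd $n$, the description of the Schubert cells in
\cite{T1} interchanges the two middle basis vectors. We use the same
labelling for all $n$.}

Let $\ell$ be the length of $\la$ and $p:=(p_1,\ldots,p_\ell)$. Let $r$
be the largest entry of $p$ such that $r\geq 2$ and
$\{1,\ldots,r\}\subset\{|p_1|,\ldots,|p_\ell|\}$, and set $r:=0$ if
there is no such entry. We call $p_a$, or its index $a$, {\em central}
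if $|p_a|\leq r$. A {\em run} is a maximal string of central entries, or
of non-central entries, in which each covers the previous one in the
order $\preceq$. The {\em blocks} of $p$ are the non-central runs and,
if $r>0$, the set of all central entries. Denote by $\wh{p}_a$ the last
entry in the block of $p_a$. Let $q_1<\cdots<q_g$ be the last entries of
the central runs which contain an entry less than $\ov{1}$, and let
$d_i$ be the number of central entries which are at most $q_i$.

For example, if $k=2$ and $w=(\ov{5},9,\ov{7},\ov{6},\ov{3},1,2,4,8)$,
then $\la=(8,7,4,2,2,2,1)$ and $r=4$. The blocks are $(\ov{7},\ov{6})$,
$(\ov{3},1,2,4)$, and $(8)$, while $g=1$, $q_1=\ov{3}$, and $d_1=1$.

Let $\LL$ be the Lazard ring, graded in degrees $\leq 0$. We write
$x\oplus y$ for the universal formal group law, $\ov{x}$ for the formal
inverse, and $x\ominus y:=x\oplus\ov{y}$. Let
$u\oplus u=\sum_{i\geq1}\alpha_iu^i$, and let
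$\omega(u)=\sum_{i\geq 0}[\PP^i]\,u^i\,du$ be the invariant
differential. Power series rings and inverse limits are formed one
degree at a time, and a homogeneous series may involve infinitely many
variables. The {\em weight} of a term is its degree in the variables
alone. A series of degree $d$ has only terms of weight at least $d$.
Those of weight $d$ form its {\em additive part}, which is its image
under the map $\LL\to\Z$ given by the law $x+y$.

Set $t_j:=c_1^T(\C e_j)$, so that $t_{\ov{j}}=\ov{t}_j$, and
$S:=\LL[[t_1,t_2,\ldots]]$. For a virtual bundle $U$ of rank $\kappa$,
whose Chern classes are the elementary symmetric functions of
$z_1,z_2,\ldots$, define
\[
\chi(U;u):=u^\kappa\prod_i\frac{u\oplus z_i}{u}.
\]
This is a power series in the Chern classes whose coefficients are
Laurent series in $u$, and it is multiplicative in $U$. With
$\nu_j(u):=(u\ominus t_j)/(u\oplus t_j)$, we have
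\[
\chi(F-F_q;u)=\begin{cases}
(u\ominus t_1)\cdots(u\ominus t_{|q|-1}) & \text{if $q<0$},\\
\nu_1(u) & \text{if $q=1$},\\
(u\oplus t_1)^{-1}\cdots(u\oplus t_q)^{-1} & \text{if $q\geq2$}.
\end{cases}
\]
To compute $\Res_u$, we expand as a power series in all the other
variables and take the coefficient of $du/u$.

Let $c_i$ for $i\geq1$ and $b_i$ for $i\geq k$ be variables of degree
$i$, and let $c(u)$ be the series $\chi$ of rank $k$ with Chern classes
$c_i$. We impose the equations
\begin{equation}
\label{ctob}
\Res_u u^jc(u)\,\omega(u)=\sum_{i\geq1}\alpha_i\,b_{k+j+i}
\qquad (j\geq0).
\end{equation}
Their additive parts are $c_i=2b_i$ for $i>k$, so they determine these
$c_i$ as elements of
\[
A:=S[[c_1,\ldots,c_k,b_k,b_{k+1},\ldots]].
\]
Put $\ep:=\Res_u u^{-1}c(u)\,\omega(u)-\sum_{i\geq 1}\alpha_i\,b_{k+i-1}$.
If $\varphi$ is a power series divided by finitely many factors
$u\oplus z$, with each $z$ a variable other than $u$, define
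\begin{equation}
\label{Lam}
\Lambda_u(\varphi):=\Res_u\frac{\varphi\,c(u)\,\omega(u)}{u\oplus u}
-\frac{\ep}{2}\,\varphi|_{u=0}.
\end{equation}
Factors which do not involve $u$ are treated as scalars. Finally, set
\begin{equation}
\label{Phi}
\Phi(K):=\Lambda_{u_1}\cdots\Lambda_{u_\ell}
\Big(K(u_1,\ldots,u_\ell)\prod_{a<b}\frac{u_b\ominus u_a}{u_b\oplus u_a}\Big).
\end{equation}
For the additive law, the product in (\ref{Phi}) acts as the raising
operator expression $\prod(1-R_{ab})(1+R_{ab})^{-1}$, and the second
term of (\ref{Lam}) produces the alternating corrections in the symbols
$\wh{c}$ of \cite{T1}.

\begin{defn}
\label{maindef}
Let $\la$ be a typed $k$-strict partition, and put
$J_i:=\{j\preceq q_i : |j|\leq r\}$. Define
\[
M_\la:=\sum\frac{\displaystyle\prod_{a\ \mathrm{central}}\
\prod_{f\in I,\,f>0}\nu_f(u_a)}
{\displaystyle\prod_{i=1}^g\ \prod_{f\in I_i\smallsetminus I_{i-1}}\
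\prod_{j\in J_i\smallsetminus I_i}(t_j\ominus t_f)
\prod_{\substack{f,f'\in I\smallsetminus I_g\\ f<f'}}
(\ov{t}_f\oplus\ov{t}_{f'})}\,.
\]
The sum is over all chains
$\emptyset=I_0\subset I_1\subset\cdots\subset I_g\subset I$ such that
$I_i\subset J_i$, $\#I_i=d_i$, and $I$ is obtained from the set of
central entries by an even number of sign changes. Thus $M_\la=1$ if
$r=0$. Let $\eta_\la$ be the product of the power series
$u_a(u_a\ominus u_b)/(u_a-u_b)$ over all $a<b$ with $p_a$ and $p_b$ in
the same block, and set
\[
K_\la:=\eta_\la\,M_\la
\prod_{a\ \text{non-central}}\chi(F-F_{\wh{p}_a};u_a)
\prod_{\substack{a\leq b,\ p_a+p_b>0\\ p_b>\max(r,1)}}(u_a\oplus u_b).
\]
The {\em universal eta series} indexed by $\la$ is $\cH_\la:=\Phi(K_\la)$.
\end{defn}

Table \ref{table1} shows the first cases. There a prime indicates type
2, and $\eta$ stands for $u_1(u_1\ominus u_2)/(u_1-u_2)$.

\begin{table}[t]
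\caption{Some of the functions $K_\la$ for $k=1$}
\label{table1}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}\hline
$w$ & $\la$ & $K_\la$\\ \hline
$213$ & $1$ & $\nu_1(u_1)$\\
$\ov{2}\ov{1}3$ & $1'$ & $1$\\
$\ov{1}\ov{2}3$ & $2$ & $u_1\ominus t_1$\\
$312$ & $(1,1)$ & $\eta\big(\frac{1}{t_1\oplus t_2}+
\frac{\nu_1(u_1)\nu_1(u_2)\nu_2(u_1)\nu_2(u_2)}{\ov{t}_1\oplus\ov{t}_2}\big)$\\
$\ov{3}\ov{1}2$ & $(1,1)'$ & $\eta\big(
\frac{\nu_1(u_1)\nu_1(u_2)}{t_2\ominus t_1}+
\frac{\nu_2(u_1)\nu_2(u_2)}{t_1\ominus t_2}\big)$\\
$3\ov{2}\ov{1}$ & $(2,1)$ & $\eta$\\
$\ov{3}\ov{2}1$ & $(2,1)'$ & $\eta\,\nu_1(u_1)\nu_1(u_2)$\\ \hline
\end{tabular}
\end{table}

Different resolutions of a Schubert variety may have different cobordism
classes \cite{BE}, so a birational model has to be specified. Any local
complete intersection (l.c.i.) variety has a fundamental class in
cobordism \cite{LM}, and our models are of this kind. If $r=0$, let
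$Y_\la$ be a point. Otherwise, let $Y_\la$ be the variety of flags
\[
F_r^\perp\subset L_1\subset\cdots\subset L_g\subset L,\qquad
L_i\subset F_{q_i},\qquad \dim L_i/F_r^\perp=d_i,
\]
where $L$ is maximal isotropic and in the same family as
$F_r^\perp+(\Sigma_\la\cap F_r)$. A point of $Z_\la$ consists of a point
of $Y_\la$, a subspace $\Sigma\in\OG$, and a partial flag in $\Sigma$
with one member $D_a$ of dimension $a$ for each $p_a$ which ends a
block. We require that $D_a\subset L$ for the central block and
$D_a\subset F_{p_a}$ for the other blocks.

The relations in our ring are
\begin{equation}
\label{rels}
\rho_j:=\Lambda_{u_1}\Lambda_{u_2}
\Big((u_1u_2)^j\,\frac{u_2-u_1}{u_2\oplus u_1}\Big)\qquad(j\geq0).
\end{equation}
They lie in $A$, by Lemma \ref{integral}. Let $\cB^{(k)}$ be the
quotient of $A$ by the ideal of all sums $\sum_{j\geq0}a_j\rho_j$ with
$a_j\in A$. We compare it with the inverse limit of the rings
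$\Omega_T(\OG(n-k,2n))$ along the embeddings
$\Sigma\mapsto\Sigma\oplus\C e_{n+1}$.

\begin{thm}
\label{mainthm}
{\em (a)} The series $\cH_\la$ lie in $A$. Every element of $\cB^{(k)}$
is uniquely a sum $\sum_\la s_\la\cH_\la$, possibly infinite, with
$s_\la\in S$.

\smallskip\noindent
{\em (b)} There are surjective homomorphisms
$\pi_n:\cB^{(k)}\to\Omega_T(\OG(n-k,2n))$ which induce an isomorphism of
graded $S$-algebras
\[
\cB^{(k)}\cong\varprojlim_n\,\Omega_T(\OG(n-k,2n)).
\]
We have $\pi_n(\cH_\la)=[Z_\la\to\OG]$ if $\la$ fits in an
$(n-k)\times(n+k-1)$ rectangle, and $\pi_n(\cH_\la)=0$ otherwise.

\smallskip\noindent
{\em (c)} The scheme $Z_\la$ is an l.c.i.\ projective variety with
rational singularities. It maps birationally onto $X_\la$, equivariantly
for the full stabilizer of $X_\la$ in $\SO(V)$. If $k\geq2$ and $X_\la$
is smooth, then this map is an isomorphism.
\end{thm}

For the additive law, $[Z_\la\to\OG]$ is the equivariant Schubert class.
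Hence $\cH_\la$ reduces to $H_\la(c\,|\,t)$ in $B^{(k)}[t]$, where our
$b_k$ is the variable $\wt{b}_k$ of \cite{T1}. For the multiplicative
law, part (c) shows that $\cH_\la$ represents the structure sheaf of
$X_\la$. The denominators $2$ in (\ref{Lam}) cancel by part (a), so the
formulas also apply to theories in which $2=0$, such as the Morava
$K$-theories at the prime $2$.

\begin{thm}
\label{flagthm}
Parts {\em (a)} and {\em (b)} of Theorem \ref{mainthm} hold for every
partial flag variety of type B, C, or D, with the rings and the series
$\cH_w$ of \S\ref{flags} and \S\ref{others}. Here $w$ runs over all
minimal coset representatives in the infinite Weyl group. If $w$ lies in
the Weyl group of rank $n$, then $\pi_n(\cH_w)$ is the class of an
l.c.i.\ projective variety with rational singularities which maps
birationally onto $X_w$. Otherwise $\pi_n(\cH_w)=0$.
\end{thm}

For the models in Theorem \ref{flagthm}, we claim neither equivariance
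under the full stabilizer nor the last assertion of Theorem
\ref{mainthm}(c).

The proof in \cite{T1} rests on divided differences, whose analogues in
cobordism violate the braid relations \cite{BE}. We use instead the
method of auxiliary flags, which goes back to Kempf and Laksov and was
developed for isotropic subspaces by Kazarian \cite{Ka} and by Anderson
and Fulton \cite{AF}, together with Quillen's residue formula \cite{Q}.
Two difficulties arise in type D. First, the usual incidence locus can
have extra components, which are invisible in cohomology but not in
other theories (Remark \ref{naive}). The variety $Y_\la$ and the factor
$M_\la$ serve to avoid them. Second, one must divide by $u\oplus u$, and
Lemma \ref{integral} shows that the result is still integral.

The closest earlier work is that of Hudson and Matsumura, who found
cobordism formulas for such models in Grassmann bundles of type A
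\cite{HM1} and of types B and C \cite{HM2}. Keeping only one subspace
for each block follows the Damon resolution used in \cite{HM1}. Nakagawa
and Naruse \cite{NN} introduced universal factorial Schur $P$- and
$Q$-functions, which belong to the maximal isotropic Grassmannians. In
$K$-theory, Grassmannians of types B and C were treated in \cite{HIMN},
and Anderson \cite{A} gave formulas for type D loci using an Euler class
whose construction inverts $2$. In cohomology, \cite{T2} extends
\cite{T1} to amenable elements. The equivariant cobordism of any $G/P$
is described by localization and push-pull operators in \cite{CZZ}. The
requirement that a Schubert class should be the fundamental class
whenever the variety is smooth appears in \cite{LZ}.

Section \ref{ops} establishes the algebraic properties of $\Phi$.
Section \ref{models} studies the models and proves Theorem
\ref{mainthm}(c). Both theorems are completed in Section \ref{proofs}.

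\section{Residue operators}
\label{ops}

Let $A'$ be the power series ring over $\LL[\frac12]$ in the same
variables as $A$. It is a domain, since $\LL$ is a polynomial ring over
$\Z$.

\begin{lemma}
\label{residue}
If $x_1,\ldots,x_m$ are distinct series without constant term which do
not involve $u$, and $Q$ is a power series, then
\[
\Res_u\frac{Q(u)\,\omega(u)}{\prod_i(u\ominus x_i)}
=\sum_i\frac{Q(x_i)}{\prod_{j\neq i}(x_i\ominus x_j)}.
\]
\end{lemma}
\begin{proof}
We have $u\ominus x=(u-x)\gamma(u,x)$ for a unit $\gamma$, and
$\gamma(x,x)\,dx=\omega(x)$ because $\omega$ is invariant. Now expand
$\prod_i(u-x_i)^{-1}$ in partial fractions, and use
$\Res_uQ(u)\,du/(u-x)=Q(x)$.
\end{proof}

Fix $n$ and put $\theta(u):=\prod_{j=1}^n(u\oplus t_j)=\chi(V/F;u)$. A
{\em kernel} is a fraction $K=P/\big(\theta(u_1)\cdots\theta(u_\ell)\big)$
whose {\em numerator} $P$ lies in
$\LL[[t_1,\ldots,t_n,u_1,\ldots,u_\ell]]$. Set
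\begin{equation}
\label{steps}
N_a:=\prod_{b<a}\frac{u_a\ominus u_b}{u_a\oplus u_b},\qquad
P_\ell:=P,\qquad
P_{a-1}:=\Lambda_{u_a}\big(P_aN_a/\theta(u_a)\big).
\end{equation}
Since $N_a|_{u_a=0}=\prod_{b<a}\ov{u}_b/u_b$ is a power series, each
$P_a$ is an element of $A'[[u_1,\ldots,u_a]]$ divided by a power of
$t_1\cdots t_n$. In particular $\Phi(K)=P_0$ is well defined.

A fraction in $u$ is called {\em integral} if it has the form
\begin{equation}
\label{intform}
\varphi=Q_1+(u\oplus u)\,\frac{Q_2}{\prod_i(u\oplus z_i)},
\end{equation}
where $Q_1,Q_2$ are power series over $\LL$ and the $z_i$ are other
variables. The integral fractions form a ring. This ring contains
$(u\ominus z)/(u\oplus z)$, because $(u\ominus z)-(u\oplus u)$ vanishes
at $z=\ov{u}$ and so is divisible by $u\oplus z$.

\begin{lemma}
\label{integral}
{\em (a)} We have $\Lambda_u(u^j)=b_{k+j}$ for all $j\geq0$.

\smallskip\noindent
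{\em (b)} Let $K$ be a kernel and $\Delta$ a product of factors
$t_i\ominus t_j$ with $i\neq\pm j$. Suppose that $\Delta K$ is a finite
sum of products $\varphi_1\cdots\varphi_\ell$, where $\varphi_a$ is an
integral fraction in $u_a$ which does not involve
$u_{a+1},\ldots,u_\ell$. Then $\Phi(K)\in A$.
\end{lemma}
\begin{proof}
The functional $u^j\mapsto b_{k+j}$ agrees with $\Lambda_u$ on
$u^j(u\oplus u)$ for $j\geq0$ by (\ref{ctob}), and for $j=-1$ by the
definition of $\ep$. As $(u\oplus u)/u$ is a unit over $\LL[\frac12]$,
this proves (a).

For $\varphi$ as in (\ref{intform}), we have
\[
\Lambda_u(\varphi)=\Lambda_u(Q_1)+
\Res_u\frac{Q_2\,c(u)\,\omega(u)}{\prod_i(u\oplus z_i)},
\]
which is a power series over $\LL$ by (a). Each $N_a$ is integral in
$u_a$. Applying this for $a=\ell,\ldots,1$ gives $\Delta\Phi(K)\in A$.
The only possible denominators of $\Phi(K)$ over $A'$ are the $t_i$,
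which are prime in $A'$ and do not divide $\Delta$. Hence
$\Phi(K)\in A'$. Each factor $\delta$ of $\Delta$ becomes one of the
variables after a change of coordinates over $\LL$, so $f\in A'$ and
$\delta f\in A$ imply $f\in A$. This proves (b).
\end{proof}

The relation $\rho_j$ is $\Phi$ of the power series
$(u_1u_2)^j(u_2-u_1)/(u_2\ominus u_1)$, so it lies in $A$. From
$(u_2-u_1)/(u_2+u_1)=-1+2u_2/(u_2+u_1)$, we find that its additive part
is
\begin{equation}
\label{addrels}
-b_d^2+\sum_{i=0}^d(-1)^i\,b_{d+i}\,c_{d-i},\qquad d=k+j,
\end{equation}
where $c_0=1$ and $c_i=2b_i$ for $i>k$. These are the defining relations
of the ring $B^{(k)}$ in \cite{T1}.

We say that a numerator $P$ is {\em isotropic} if it vanishes under each
substitution $(u_a,u_b)=(\ov{t}_j,t_j)$ with $a\neq b$ and
$1\leq|j|\leq n$.

\begin{lemma}
\label{evaluate}
Let $x_i=\ov{t}_{f_i}$ for $1\leq i\leq m$, where the $|f_i|$ are
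distinct elements of $\{1,\ldots,n\}$. Specialize $c(u)$ and $\ep$ to
\begin{equation}
\label{spec}
c(u)=\frac{\theta(u)}{\prod_i(u\ominus x_i)},\qquad
\ep=\frac{\theta(0)}{\prod_i\ov{x}_i}.
\end{equation}
If the kernel $K$ has an isotropic numerator $P$, then $\Phi(K)$ becomes
\begin{equation}
\label{evalsum}
\sum_{i_1,\ldots,i_\ell\ \mathrm{distinct}}
\frac{P(x_{i_1},\ldots,x_{i_\ell})}
{\prod_{a\leq b}(x_{i_a}\oplus x_{i_b})\
\prod_a\prod_{i\notin\{i_1,\ldots,i_a\}}(x_{i_a}\ominus x_i)}\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $Q$ be a power series, and apply Lemma \ref{residue} with the poles
$0,x_1,\ldots,x_m$. The contribution of $0$ cancels the second term of
(\ref{Lam}), so
\begin{equation}
\label{onevar}
\Lambda_u(Q/\theta)=\sum_i\frac{Q(x_i)}
{(x_i\oplus x_i)\prod_{j\neq i}(x_i\ominus x_j)}.
\end{equation}
The passage from $P_a$ to $P_{a-1}$ in (\ref{steps}) commutes with
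substitutions $u_b=t_j$ for $b<a$. Hence every $P_a$ is isotropic.
Substitute distinct values $u_b=x_{i_b}$ for all $b<a$. Then $P_a$
vanishes at the distinct points $u_a=\ov{x}_{i_b}$, so $P_aN_a$ is a
power series in $u_a$, up to a scalar. By (\ref{onevar}),
\[
P_{a-1}(x_{i_1},\ldots,x_{i_{a-1}})=
\sum_{i_a\notin\{i_1,\ldots,i_{a-1}\}}
\frac{P_a(x_{i_1},\ldots,x_{i_a})}
{\prod_{b\leq a}(x_{i_a}\oplus x_{i_b})
\prod_{i\notin\{i_1,\ldots,i_a\}}(x_{i_a}\ominus x_i)}.
\]
Combine these equations for $a=1,\ldots,\ell$.
\end{proof}

\section{Birational models of Schubert varieties}
\label{models}

\subsection{An irreducibility lemma}

In this subsection, $p=(p_1<\cdots<p_\ell)$ is any sequence whose
absolute values are distinct elements of $\{1,\ldots,n\}$, with
$\ell\leq m$. Put
\begin{equation}
\label{cd}
\kappa_a(p):=\#\{j : j>p_a\}-\#\{b\leq a : p_a+p_b<0\},\qquad
\cd(p):=\sum_a\big(\kappa_a(p)-m+a\big),
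\end{equation}
where $j$ runs over the indices of the basis of $V$. If $p$ comes from
$\la$, then the $a$-th term of $\cd(p)$ is $\la_a$, by (\ref{laeq}).

Call $p$ {\em regular} if each positive entry exceeds some positive
integer which is not among the $|p_a|$. Suppose that $p$ is divided in
any way into blocks of consecutive integers, and let $\wh{p}_a$ be the
last entry in the block of $p_a$. No two entries are opposite, so the
sign of $p_a+p_b$ depends only on the blocks of $p_a$ and $p_b$. Let
$\Fl$ be the variety of isotropic flags $D_1\subset\cdots\subset D_\ell$
in $V$ with $\dim D_a=a$.

\begin{lemma}
\label{irred}
If $p$ is regular, then the subscheme of $\Fl$ where
$D_a\subset F_{\wh{p}_a}$ for all $a$ is irreducible and generically
smooth, of codimension $\sum_a(\kappa_a(p)-\wh{p}_a+p_a)$.
\end{lemma}
\begin{proof}
We first show that the locus $Z^\circ$ where $D_a\subset F_{p_a}$ for
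all $a$ is irreducible. Each $B$-orbit in $\Fl$ contains one coordinate
flag, which we record as a sequence $f=(f_1,\ldots,f_\ell)$. As $1$ is
not an entry of $p$, this flag lies in $Z^\circ$ if and only if
$f_a\leq p_a$ for all $a$.

For $i<j$ with $j\neq\ov{i}$, let $s_{ij}$ be the reflection which
exchanges $i$ with $j$ and $\ov{i}$ with $\ov{j}$. The group $B$
contains the maps $e_j\mapsto e_j+ze_i$,
$e_{\ov{i}}\mapsto e_{\ov{i}}-ze_{\ov{j}}$. Letting $z\to\infty$ shows
that if $s_{ij}f$ is lexicographically larger than $f$, then $f$ lies in
the closure of the orbit of $s_{ij}f$. It therefore suffices to find,
for each $f\neq p$ in $Z^\circ$, such a reflection with
$s_{ij}f\in Z^\circ$. Let $U:=\{a : f_a<p_a\}$.

Suppose that $\ov{p}_a$ is not an entry of $f$ for some $a\in U$. Take
$(i,j)=(f_a,p_a)$. This raises $f_a$ to $p_a$. The only other entry
which can move is an entry $f_b=p_a$. Then $b>a$, and $f_b$ is lowered,
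so the reflection has the required properties.

Otherwise $\ov{p}_a=f_{\sigma(a)}$ for all $a\in U$. No two entries of
$p$ are opposite, so $\sigma$ is a permutation of $U$, and $f$ and $p$
have the same set of absolute values. Let $b:=\min U$ and
$a:=\sigma(b)$. If $a\neq b$, take $(i,j)=(f_a,p_a)=(\ov{p}_b,p_a)$.
This raises $f_a$ to $p_a$ and raises $f_{\sigma(a)}$ to
$p_b\leq p_{\sigma(a)}$. If $a=b$, then $f_a=\ov{p}_a$ and $p_a>0$. By
regularity, some $h$ with $0<h<p_a$ is not among the $|f_c|$, and we
take $(i,j)=(f_a,\ov{h})$. Thus $Z^\circ$ is irreducible.

Let $\psi$ be the projection which forgets those $D_a$ for which $p_a$
does not end a block. If $D_c\subset F_{p_c}$ and $p_a\leq p_c$ are in
the same block, then $\dim(D_c\cap F_{p_a})\geq a$. It follows that the
locus in the lemma is $\psi^{-1}\psi(Z^\circ)$, which is irreducible.

Now let $f$ be obtained from $p$ by reversing each block. The tangent
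space of $\Fl$ at $f$ has a basis of root vectors with distinct weights,
which send $e_{f_a}$ to $e_j$ for $j\notin\{\pm f_1,\ldots,\pm f_a\}$.
The tangent space of our subscheme is spanned by some of these vectors,
all with $j\leq\wh{p}_a$. Every integer between $f_a$ and $\wh{p}_a$ is
among $f_1,\ldots,f_a$, so these vectors have $j<f_a$ and are tangent to
the $B$-orbit. Hence the subscheme is smooth at $f$. Its codimension is
the number of basis vectors with $j>\wh{p}_a$, which is as stated.
\end{proof}

\begin{remark}
\label{naive}
Regularity is needed. Take $p=(\ov{1},2)$, so that $\la=(k,k)$ has type
2. The locus where $D_1\subset F$ and $D_2\subset F_2$ has a second
component, on which $D_2\subset F$. After adding $\Sigma\supset D_2$,
this component maps with general fiber $\PP^1$ onto the Schubert variety
indexed by $(k+1,k)$ of type 1, which is not contained in $X_\la$. It
contributes nothing in cohomology. In $K$-theory or cobordism, however,
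the class of the whole locus is not even supported on $X_\la$.
\end{remark}

\subsection{Families of incidence loci}
\label{families}

We use the following standard facts. Let $X$ be a smooth projective
$T$-variety with finitely many fixed points. Then $\Omega_T(X)$ is a
free graded module over $S_n:=\LL[[t_1,\ldots,t_n]]$, and
$\Omega_T(X)\otimes_{S_n}\Z=\CH(X)$. Restriction to the fixed points is
injective, and push-forwards are given by the localization formula in
the fraction field of $S_n$ \cite{Kr, CZZ}. A $T$-stable l.c.i.\
subscheme $Z\subset X$ has a class $[Z]$, compatible with smooth
pull-back. It restricts to the Euler class of the normal space at a
fixed point in $Z$, and to zero at the other fixed points. Passing to
the zero scheme of a regular section multiplies the class by the Euler
class of the bundle \cite[\S6.6]{LM}. Finally, Schubert varieties have
rational singularities \cite[\S3.4]{BK}.

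Let $p$ be a regular sequence with blocks as above. Let $Y$ be a
connected smooth projective $T$-variety with finitely many fixed points.
Suppose that $G_1\subset\cdots\subset G_\ell$ are equivariant subbundles
of $Y\times V$ whose fibers at each point are the images of the
$F_{\wh{p}_a}$ under one isometry of $V$. Let $\cF\to\OG$ be the bundle
of flags $D_1\subset\cdots\subset D_\ell\subset\Sigma$, and put
$\xi_a:=c_1^T((D_a/D_{a-1})^*)$. Define $\wt{Z}\subset Y\times\cF$ by
the conditions $D_a\subset G_a$, and set
\begin{equation}
\label{Pdef}
P:=\prod_{a\leq b,\ G_a\not\perp G_b}(u_a\oplus u_b)\
\int_Y\prod_a\chi(V/G_a;u_a)\ \in\ S_n[[u_1,\ldots,u_\ell]],
\end{equation}
where $\int_Y$ is the push-forward to a point.

\begin{prop}
\label{class}
The scheme $\wt{Z}$ is an l.c.i.\ variety with rational singularities,
of dimension $\dim Y+\dim\OG-\cd(p)+\sum_a(\wh{p}_a-p_a)$. The series
$P$ is isotropic. At each fixed point of $\cF$, the push-forward of
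$[\wt{Z}]$ to $\cF$ restricts to
\[
P(\xi_1,\ldots,\xi_\ell)\Big/\prod_{a\leq b}(\xi_a\oplus\xi_b).
\]
\end{prop}
\begin{proof}
Impose the conditions in order. When $G_a$ is isotropic, the $a$-th
condition cuts out the smooth subbundle $\PP(G_a/D_{a-1})$ of the bundle
of quadrics in $\PP(D_{a-1}^\perp/D_{a-1})$. Since
$V/D_{a-1}^\perp\cong D_{a-1}^*$, the Euler class of its normal space at
a fixed point is
\begin{equation}
\label{euler}
\chi(V/G_a;\xi_a)\Big/\prod_{b\leq a,\ G_b\perp G_a}(\xi_a\oplus\xi_b).
\end{equation}
When $G_a$ is not isotropic, let $h<a$ be the number of $b$ with
$G_b\perp G_a$. The earlier conditions give
$D_{a-1}\subset G_a\subset D_h^\perp$. The $a$-th condition is then the
vanishing of $D_a/D_{a-1}\to D_h^\perp/G_a$, a section of a bundle whose
Euler class is again (\ref{euler}). In both cases, the condition is
given locally by $\kappa_a(p)-\wh{p}_a+p_a$ equations.

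The map $\wt{Z}\to Y$ is locally trivial. Its fiber is the preimage of
the scheme in Lemma \ref{irred} under $\cF\to\Fl$, which is smooth with
connected fibers. Hence $\wt{Z}$ is irreducible and generically smooth,
and its codimension equals the number of equations. It is therefore
l.c.i.\ and reduced. The fiber is irreducible and $B$-stable, so it is a
Schubert variety in $\cF$ and has rational singularities. The dimension
formula follows from $\dim\cF=\dim\OG+\sum_a(m-a)$.

At a fixed point in $\wt{Z}$, the class $[\wt{Z}]$ restricts to the
product of the expressions (\ref{euler}). At any other fixed point, some
$D_a/D_{a-1}$ is spanned by a vector $e_j\notin G_a$. Then
$\xi_a=\ov{t}_j$, and this product vanishes as well. Localization on $Y$
gives the last assertion.

Finally, write $P$ as a sum over the fixed points of $Y$, and put
$(u_a,u_b)=(\ov{t}_j,t_j)$. A term vanishes unless $e_j\in G_a$ and
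$e_{\ov{j}}\in G_b$. In that case $G_a\not\perp G_b$, and the factor
$u_a\oplus u_b$ vanishes.
\end{proof}

\subsection{The varieties $Z_\la$}
\label{Zla}

We now prove Theorem \ref{mainthm}(c). Let $p$ be the sequence attached
to $\la$. Form $p'$ by replacing the central entries with
$\ov{r},\ldots,\ov{1}$, or, if $r=0$, by replacing a possible entry $1$
with $\ov{1}$. Then $p'$ is regular, and the blocks of $p$ become blocks
of consecutive integers. Apply Proposition \ref{class} to $p'$ and
$Y=Y_\la$, with $G_a=L$ for central $a$ and $G_a=F_{\wh{p}_a}$
otherwise. The resulting $\wt{Z}$ is the bundle of complete refinements
of the flag $D_\bullet$ over $Z_\la$. Hence $Z_\la$ is an l.c.i.\
variety with rational singularities, of dimension
$\dim Y_\la+\dim\OG-\cd(p')$.

Choosing $L_1,\ldots,L_g,L$ in turn exhibits $Y_\la$ as a tower of
Grassmann bundles followed by a bundle of maximal orthogonal
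Grassmannians. Adding up their dimensions gives
\begin{equation}
\label{dimY}
\dim Y_\la=\binom r2-\sum_{\ov{r}\leq p_a<0}(|p_a|-1)
=\sum_{0<p_a\leq r}(p_a-1)=\cd(p')-|\la|.
\end{equation}
The last equality holds because a positive central entry $q$ contributes
$k$ to $|\la|$, while $\ov{q}$ contributes $k-1+q$ to $\cd(p')$. Thus
$\dim Z_\la=\dim X_\la$. The point $\Sigma_\la$ lifts to $Z_\la$ by
setting
\[
D_a=\Sigma_\la\cap F_{p_a},\qquad
L=F_r^\perp+(\Sigma_\la\cap F_r),\qquad L_i=L\cap F_{q_i}.
\]
This lift has the same stabilizer in $B$ as $\Sigma_\la$. Its orbit
therefore maps isomorphically onto the Schubert cell, and is dense in
$Z_\la$ by dimension. So $Z_\la\to X_\la$ is birational.

The stabilizer of $X_\la$ is generated by $B$ and some simple
reflections. The definition of $Z_\la$ uses only those $F_q$ for which
$q=p_a$ ends a block or is one of the $q_i$. By the maximality of the
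runs and of $r$, and by (\ref{laeq}) when $a=\ell$, no element which
covers such a $q$ is among $p_1,\ldots,p_m$. Consequently, if a simple
reflection $s$ moves $F_q$, then $\dim(s\Sigma_\la\cap F_q)<a$, and so
$s\Sigma_\la\notin X_\la$. The stabilizer thus fixes all these $F_q$ and
acts on $Z_\la$.

It follows that $Z_\la\to X_\la$ is an isomorphism over the dense orbit
of the stabilizer. When $k\geq2$, the variety $\OG$ is the quotient of a
simply laced group by a maximal parabolic subgroup. By a theorem of Hong
and Mok \cite{HoM}, every smooth Schubert variety in such a quotient is
an orbit of a subgroup. This proves the last assertion.

\section{The proofs of Theorems \ref{mainthm} and \ref{flagthm}}
\label{proofs}

\subsection{The geometrization map}
\label{geom}

Let $E$ be the tautological bundle on $\OG$. Let $\pi_n$ send $t_i$ to
$t_i$ for $i\leq n$ and to zero for $i>n$, and put
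$\pi_n(c_i):=c_i^T(V-E-F)$. Let $\pi_n(b_{k+j})$ be the push-forward of
$\xi_1^j$ from the smooth variety of pairs $D_1\subset\Sigma\cap F$. A
class of degree $d$ lies in $(t_1,\ldots,t_n)^{d-\dim\OG}\,\Omega_T(\OG)$
for large $d$, so $\pi_n$ extends to power series.

Consider a fixed point $\Sigma$, and let $x_1,\ldots,x_m$ be the Chern
roots of $\Sigma^*$. There $c(u)$ restricts as in (\ref{spec}), and by
Proposition \ref{class} with $\ell=1$, the class of $b_{k+j}$ restricts
to
\begin{equation}
\label{bloc}
\sum_i\frac{x_i^j\,\theta(x_i)}
{(x_i\oplus x_i)\prod_{h\neq i}(x_i\ominus x_h)}.
\end{equation}
Lemma \ref{residue} now shows that the equations (\ref{ctob}) hold, and
that $\ep$ restricts as in (\ref{spec}). Hence $\pi_n$ is defined on
$A$, and Lemma \ref{evaluate} applies.

The kernel which defines $\rho_j$ has the isotropic numerator
\[
\theta(u_1)\,\theta(u_2)\,(u_1u_2)^j\,(u_2-u_1)/(u_2\ominus u_1).
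\]
The summand in (\ref{evalsum}) is then antisymmetric in $(i_1,i_2)$, so
$\pi_n(\rho_j)=0$, and $\pi_n$ factors through $\cB^{(k)}$. On passing
from $\Sigma$ to $\Sigma\oplus\C e_{n+1}$, the new root $\ov{t}_{n+1}$
cancels the new factor of $\theta$. Neither $V-E-F$ nor (\ref{bloc})
changes, so the maps $\pi_n$ are compatible.

Now let $\wt{Z}$ and $P$ be as in \S\ref{families}, and let $K$ be the
kernel with numerator $P$. Assume that the tangent weights of $Y$ at its
fixed points are roots. By localization, $K$ is a sum of terms
\[
\prod_{a\leq b,\ G_a\not\perp G_b}(u_a\oplus u_b)\prod_a\chi(F-G_a;u_a),
\]
with coordinate subspaces $G_a$, each divided by a product of factors
$t_i\ominus t_j$. If $G_a$ is isotropic, then $\chi(F-G_a;u_a)$ is a
product of factors $\nu_j(u_a)$ and $u_a\ominus t_j$. If it is not, then
the term contains $u_a\oplus u_a$. Lemma \ref{integral} therefore gives
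$\Phi(QK)\in A$ for every $Q\in S_n[[u_1,\ldots,u_\ell]]$. Moreover,
\begin{equation}
\label{push}
\pi_n\big(\Phi(QK)\big)=
\operatorname{pr}_*\big(Q(\xi_1,\ldots,\xi_\ell)\,[\wt{Z}]\big),
\qquad \operatorname{pr}:Y\times\cF\to\OG.
\end{equation}
Indeed, the fixed points of $\cF$ over $\Sigma$ correspond to sequences
of distinct indices $i_1,\ldots,i_\ell$, with $\xi_a=x_{i_a}$. The
relative tangent space there has Euler class
$\prod_a\prod_{i\notin\{i_1,\ldots,i_a\}}(x_{i_a}\ominus x_i)$. By Lemma
\ref{evaluate} and Proposition \ref{class}, both sides of (\ref{push})
restrict to the sum (\ref{evalsum}) for the numerator $QP$.

\subsection{Proof of Theorem \ref{mainthm}}
\label{mainproof}

Suppose that $\la$ fits in the rectangle, and take $Y_\la$ and the $G_a$
as in \S\ref{Zla}. The fixed points of $Y_\la$ are the chains in
Definition \ref{maindef}, and the denominators of $M_\la$ are the Euler
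classes of their tangent spaces. At such a point,
$\chi(F-L;u)=\prod_{f\in I,\,f>0}\nu_f(u)$. For $a\leq b$, we have
$G_a\not\perp G_b$ exactly when $p_a+p_b>0$ and $p_b>\max(r,1)$. Hence
$K_\la=\eta_\la K$, with $K$ as in (\ref{push}), and $\cH_\la\in A$.

Consider a block of size $d$, with classes renumbered as
$\xi_1,\ldots,\xi_d$. The push-forward along its bundle of complete
flags divides by $\prod_{a<b}(\xi_a\ominus\xi_b)$ and then sums over all
permutations $\sigma$. It sends the corresponding factor of $\eta_\la$ to
\[
\sum_\sigma\sigma\left(\frac{\xi_1^{d-1}\xi_2^{d-2}\cdots\xi_{d-1}}
{\prod_{a<b}(\xi_a-\xi_b)}\right)=1.
\]
Since $[\wt{Z}]$ is pulled back from $[Z_\la]$, the projection formula
and (\ref{push}) give
\[
\pi_n(\cH_\la)=[Z_\la\to\OG].
\]

If $\la$ does not fit in the rectangle, choose $n'>n$ for which it does.
By the subword property of the Bruhat order, $X_\la$ contains no fixed
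point of $\OG(n-k,2n)$. So $\pi_{n'}(\cH_\la)$ vanishes at all those
points, and $\pi_n(\cH_\la)=0$.

By part (c), the classes $[Z_\la\to\OG]$ reduce to the Schubert basis of
$\CH(\OG)$. Their determinant with respect to a homogeneous basis of
$\Omega_T(\OG)$ thus has degree zero and constant term $\pm1$, so they
form an $S_n$-basis. It follows that $\pi_n$ is surjective, and that
every element of the inverse limit is the image of exactly one sum
$\sum_\la s_\la\cH_\la$. These sums converge in $A$, because $\cH_\la$
has degree $|\la|$.

It remains to see that such sums exhaust $\cB^{(k)}$. By
\cite[Thm.\ 3.2]{BKT1}, the ring $\varprojlim\CH(\OG)$ is the quotient
of $\Z[c_1,\ldots,c_k,b_k,b_{k+1},\ldots]$ by the relations
(\ref{addrels}). Here $c_i$ maps to $c_i(V/E)$, and $b_{k+j}$ maps to
the class of the locus $\Sigma\cap F_{\ov{j+1}}\neq0$, in agreement with
$\pi_n$. So the additive parts of the $\cH_\la$ at $t=0$ span this
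polynomial ring modulo (\ref{addrels}). By induction on $d$, each
monomial of weight $d$ in the variables $b,c$ is then a finite
homogeneous sum $\sum s_\la\cH_\la+\sum a_j\rho_j$, up to terms of
weight greater than $d$. Only finitely many such monomials have weight
at most $d$. We can therefore remove the terms of lowest weight from any
element of $A$ in this way, and repeat. The process converges, which
completes the proof. \qed

\subsection{Partial flag varieties}
\label{flags}

Fix $k=k_0<k_1<\cdots<k_s$. For $n>k_s$, let $\X$ be the variety of
isotropic flags $E=E_0\supset E_1\supset\cdots\supset E_s$ with
$\dim E_i=n-k_i$. Adjoin to $A$ power series variables $y_{ij}$ of
degree $j$, for $1\leq i\leq s$ and $1\leq j\leq k_i-k_{i-1}$. The ring
in Theorem \ref{flagthm} is the quotient by the same relations $\rho_j$,
and $\pi_n(y_{ij}):=c_j^T(E_{i-1}/E_i)$. Let $\chi_i(u)$ be the series
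$\chi$ of rank $k_i-k_{i-1}$ with Chern classes $y_{ij}$.

Let $w$ be a minimal coset representative. If $w\in\wt{W}_n$, then $X_w$
is the closure of the $B$-orbit of the flag
$E_i=\langle e_{w_j} : k_i<j\leq n\rangle$. Let $p^i$ be the increasing
rearrangement of $(w_j)_{j>k_i}$, let $\la$ be the partition attached to
$p^0$, and define $\iota_i(a)$ by $p^i_a=p^{i-1}_{\iota_i(a)}$, with
$\iota_i(0):=0$. Choose $\ell_s,\ldots,\ell_0\geq 0$ in turn, as small
as possible, so that $\ell_0$ is at least the length of $\la$ and, for
$i\geq1$,
\[
\ell_{i-1}\geq\iota_i(\ell_i)\qquad\text{and}\qquad
\iota_i(a)=a+k_i-k_{i-1}\ \text{ for all } a>\ell_i.
\]
If $w\in\wt{W}_n$, then $\ell_i\leq n-k_i$ for all $i$.

Put $p:=(p^0_1,\ldots,p^0_{\ell_0})$, and define $r$, the central
entries, and $p'$ as before. If $r>0$, there is a unique element of
$\wt{W}_r$ which carries one of the two sequences
$(\ov{r},\ldots,\ov{2},\pm1)$ to the sequence of central entries. Denote
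that starting sequence by $(p''_a)$, indexed by the central $a$, and fix
a reduced word $s_{i_1}\cdots s_{i_l}$ for the element. Here $s_i$
exchanges $t_i$ and $t_{i+1}$ for $i\geq 1$, while $s_0$ sends
$(t_1,t_2)$ to $(\ov{t}_2,\ov{t}_1)$. Let
\[
\partial_if:=(1+s_i)\frac{f}{t_{i+1}\ominus t_i}\quad(i\geq1),\qquad
\partial_0f:=(1+s_0)\frac{f}{t_1\oplus t_2},
\]
and put
\[
M_w:=\frac{\partial_{i_1}\cdots\partial_{i_l}\big(
\prod_{a\ \mathrm{central}}\prod_{|j|\leq r,\ j\not\preceq p''_a}
(u_a\oplus t_j)\big)}
{\prod_{a\ \mathrm{central}}\prod_{j=1}^r(u_a\oplus t_j)},
\]
with $M_w:=1$ if $r=0$. Set
\begin{equation}
\label{Kw}
K_w:=M_w\prod_{a\ \text{non-central}}\chi(F-F_{p_a};u_a)
\prod_{\substack{a\leq b,\ p_a+p_b>0\\ p_b>\max(r,1)}}(u_a\oplus u_b).
\end{equation}
Introduce variables $u_{i,a}$ for $1\leq a\leq\ell_i$, with
$u_{0,a}:=u_a$, and let
\begin{equation}
\label{Qw}
Q_w:=\Res\ \prod_{i=1}^s\prod_{a=1}^{\ell_i}
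\frac{\chi_i(u_{i,a})\prod_{b<a}(u_{i,a}\ominus u_{i,b})}
{\prod_{b\leq\iota_i(a)}(u_{i,a}\ominus u_{i-1,b})}\ \omega(u_{i,a}).
\end{equation}
The residues are taken in all $u_{i,a}$ with $i\geq1$, in decreasing
lexicographic order of $(i,a)$. The result is a power series over $\LL$
in the $u_a$ and $y_{ij}$. We define
\[
\cH_w:=\Phi(Q_wK_w).
\]

\begin{proof}[Proof of Theorem \ref{flagthm} in type D, for $k\geq1$]
Suppose that $w\in\wt{W}_n$. Let $Y$ be the Bott--Samelson variety of
the chosen word for $\SO(F_r/F_r^\perp)$, or a point if $r=0$. It
resolves the closure of the $B$-orbit of the coordinate flag given by
the central entries. These entries increase, so this orbit is isomorphic
to the orbit of their span, and $\dim Y$ is given by (\ref{dimY}). For
central $a$, let $G_a/F_r^\perp$ run through the tautological flag on
$Y$, and otherwise let $G_a=F_{p_a}$. Apply Proposition \ref{class} to
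$p'$, with blocks of size one, to obtain $\wt{Z}$ of dimension
$\dim X_\la$. Localization along the tower of $\PP^1$-bundles $Y$
identifies the integral in (\ref{Pdef}) with the action of
$\partial_{i_1}\cdots\partial_{i_l}$. So the associated kernel is $K_w$.

Let $Z_w$ parametrize a point of $\wt{Z}$, with flag
$D^0_\bullet\subset E_0$, together with subspaces
$E_1\supset\cdots\supset E_s$ of $E_0$ as above and flags
\[
D^i_1\subset\cdots\subset D^i_{\ell_i}\subset E_i,\qquad
\dim D^i_a=a,\qquad D^i_a\subset D^{i-1}_{\iota_i(a)}.
\]
Choosing $D^1_\bullet,E_1,D^2_\bullet,E_2,\ldots$ in turn shows that
$Z_w\to\wt{Z}$ is a tower of Grassmann bundles. Hence $Z_w$ is an
l.c.i.\ variety with rational singularities. The relative dimension is
$\sum_{i\geq 1}\sum_{a\leq n-k_i}(\iota_i(a)-a)$, which equals
$\dim X_w-\dim X_\la$. The fixed point $w$ lifts to $Z_w$ with
$D^i_a=E_i\cap F_{p^i_a}$, and the lift has the same stabilizer in $B$.
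As in \S\ref{Zla}, it follows that $Z_w\to X_w$ is birational.

Inside the bundle of all flags $D^i_\bullet\subset E_i$, for $i\geq1$,
over $\wt{Z}\times_{\OG}\X$, the variety $Z_w$ is the iterated zero
scheme of the regular sections
$D^i_a/D^i_{a-1}\to E_{i-1}/D^{i-1}_{\iota_i(a)}$. For a bundle of lines
$\PP(U)$ with hyperplane class $\xi$, Quillen's formula \cite{Q} states
that $Q(\xi)$ pushes forward to $\Res_uQ(u)\,\omega(u)/\chi(U;u)$. Apply
this to the bundles $\PP(E_i/D^i_{a-1})$, starting with the last one. If
$u_{i,b}$ stands for $c_1^T((D^i_b/D^i_{b-1})^*)$, then
\[
\frac{\chi(E_{i-1}/D^{i-1}_{\iota_i(a)};u)}{\chi(E_i/D^i_{a-1};u)}
=\frac{\chi_i(u)\prod_{b<a}(u\ominus u_{i,b})}
{\prod_{b\leq\iota_i(a)}(u\ominus u_{i-1,b})}.
\]
So the product of the Euler classes of these sections pushes forward to
$Q_w(\xi_1,\ldots,\xi_{\ell_0})$. Apply (\ref{push}) to the coefficient
of each monomial in the $y_{ij}$, and pull back to $\X$. This shows that
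$\cH_w$ has coefficients in $\LL$ and that $\pi_n(\cH_w)=[Z_w\to\X]$.

Since $\X$ is a flag bundle over $\OG$, the classes $y_{ij}$ generate
$\CH(\X)$ over $\CH(\OG)$, with no relations in degrees up to $n-k_s$.
Therefore $\varprojlim\CH(\X)$ is the polynomial ring in the $y_{ij}$
over $\varprojlim\CH(\OG)$. The last three paragraphs of
\S\ref{mainproof} now apply, with $w$ in place of $\la$.
\end{proof}

\subsection{The remaining classical flag varieties}
\label{others}

We finish the proof of Theorem \ref{flagthm} by listing the changes
needed in the other cases. The formulas (\ref{Phi}), (\ref{rels}), and
(\ref{Qw}) stay the same.

\medskip\noindent
{\bf Type D with $k=0$.} Here $\OG$ is the family of maximal isotropic
subspaces which contains $\langle e_1,\ldots,e_n\rangle$. The variable
$b_0$ does not occur in (\ref{ctob}), and $\rho_0$ is a quadratic
polynomial in $b_0$ which reduces to $b_0-b_0^2$ modulo the other
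variables. By Hensel's lemma, it has a unique root without constant
term. We let $b_0$ denote this root, and set $A:=S[[b_1,b_2,\ldots]]$.
The class attached to $b_0$ in \S\ref{geom} satisfies the same equation.
Its restrictions to the fixed points have no constant term, since a
general $\Sigma$ meets $F$ trivially. So the two meanings of $b_0$
agree. All the bundles $G_a$ in \S\ref{flags} are now isotropic, so
$\wt{Z}$ is a smooth tower of bundles, and Proposition \ref{class} holds
without Lemma \ref{irred}. The relations (\ref{addrels}) for $d\geq1$
present the stable Chow ring, by the isomorphism
$\OG\cong\OG(n-1,2n-1)$ and \cite[Thm.\ 2.2]{BKT1}.

\medskip
In types B and C we allow any $k\geq0$, use all signed permutations, and
take $\preceq$ to be the usual order. The parts of $\la$ are the terms
of $\cd(p)$. A sign change is now a reflection, and it settles the case
$a=b$ in the proof of Lemma \ref{irred}. That lemma therefore holds for
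every $p$. We take $p'=p$ and let $Y$ be a point, so that (\ref{Kw}) is
replaced by
\begin{equation}
\label{KBC}
K_w:=\prod_a\chi(F-F_{p_a};u_a)\prod_{a\leq b,\ p_a+p_b>0}(u_a\oplus u_b).
\end{equation}

\medskip\noindent
{\bf Type B.} The space $V$ has a further basis vector $e_0$, with
$t_0=0$, so $\theta(u)=\chi(V/F;u)$ acquires the factor $u$. Use the
ring $A$ of the introduction with $k+1$ in place of $k$, and impose the
further equation $\ep=0$, which eliminates $c_{k+1}$. This equation
holds in $\Omega_T$ by (\ref{spec}), as $\theta(0)=0$.The second term of (\ref{Lam}) disappears, so we may allow the
denominator $u$ in (\ref{Lam}) and (\ref{intform}). The proof of Lemma
\ref{integral} is unchanged. Equation (\ref{onevar}) now holds when
$Q(0)=0$. Hence Lemma \ref{evaluate} holds for isotropic numerators
which are divisible by every $u_a$. All our numerators have this
property: $u_a$ divides $\chi(V/G_a;u_a)$ if $G_a$ is isotropic, and
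otherwise the factor $u_a\oplus u_a$ is present. The additive relations
are (\ref{addrels}) for $d>k$, which present the stable Chow ring by
\cite[Thm.\ 2.2]{BKT1}.

\medskip\noindent
{\bf Type C.} Set $A:=S[[c_1,c_2,\ldots]]$, omit (\ref{ctob}), and
define $\Lambda_u(\varphi):=\Res_u\varphi\,c(u)\,\omega(u)$, so that
integrality is immediate. The quadrics in Proposition \ref{class} become
the projective spaces $\PP(D_{a-1}^\perp/D_{a-1})$, and the tangent
basis in Lemma \ref{irred} includes $j=\ov{f}_a$. Accordingly, we omit
the terms with $b=a$ in (\ref{cd}), (\ref{Pdef}), (\ref{euler}), and
(\ref{KBC}), and the corresponding denominators in Lemma \ref{evaluate}
and Proposition \ref{class}. The arguments are otherwise the same. The
additive relations are $c_d^2+2\sum_{i=1}^d(-1)^ic_{d+i}c_{d-i}$ for
$d>k$, which present the stable Chow ring by \cite[Thm.\ 1.2]{BKT1}.
This completes the proof of Theorem \ref{flagthm}. \qed

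\end{document}
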